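\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dlat}{\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of discrete Rogers-Shephard and Berwald inequalities]
{Short proofs of the Rogers-Shephard and Berwald inequalities for the lattice point enumerator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short direct proofs of the discrete Rogers-Shephard, projection-section and Berwald
inequalities of Alonso-Guti\'errez, Lucas and Yepes Nicol\'as, with the same constants and the
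same cubes. None of the corresponding inequalities for the volume is assumed. The
Rogers-Shephard type inequalities, and their refinements with lower order terms, come from a
single estimate for the fibres of a convex set. The Berwald inequality is obtained by integrating
one pointwise inequality between counting functions.
\end{abstract}

\maketitle

\section{Introduction and main results}

We work in $\R^n$ with its canonical basis $\e_1,\dots,\e_n$. The Lebesgue measure of a set $A$
is written $\vol(A)$ or $\vol_n(A)$, and its \emph{lattice point enumerator} is
$\G_n(A)=|A\cap\Z^n|$. Sums of sets are Minkowski sums, and $P_H$ is the orthogonal projection
onto a linear subspace $H$. Two open cubes occur throughout:
\[
Q_n=\left(-\tfrac12,\tfrac12\right)^n\qquad\text{and}\qquad C_n=Q_n+Q_n=(-1,1)^n.
\]

The \emph{Brunn-Minkowski inequality} \cite[Theorem~7.1.1]{Sch} bounds the volume of a sum from
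below: for non-empty convex bounded sets $K,L\subset\R^n$ and $\lambda\in(0,1)$,
\begin{equation}\label{e:BM}
\vol\bigl((1-\lambda)K+\lambda L\bigr)^{1/n}\geq(1-\lambda)\vol(K)^{1/n}+\lambda\vol(L)^{1/n}.
\end{equation}
(The sets need not be closed, since taking closures changes none of these volumes.) Rogers and
Shephard \cite{RS1,RS2} found sharp bounds in the opposite direction.

\begin{thm}\label{t:RS_vol}
For convex bodies $K,L\subset\R^n$ and a $k$-dimensional linear subspace $H$, $0<k<n$,
\begin{gather*}
\vol(K+L)\vol\bigl(K\cap(-L)\bigr)\leq\binom{2n}{n}\vol(K)\vol(L),\\
\vol_{n-k}(P_{H^\perp}K)\vol_k(K\cap H)\leq\binom{n}{k}\vol(K).
\end{gather*}
In particular, $\vol(K-K)\leq\binom{2n}{n}\vol(K)$.
\end{thm}

Such inequalities usually fail if the volume is simply replaced by $\G_n$ (see \cite{FH} for the
difference body, and \cite{GG} for a positive result on lattice polygons). Iglesias, Yepes
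Nicol\'as and Zvavitch \cite[Theorem~2.1]{IYNZ} showed that \eqref{e:BM} survives once a cube is
added on the larger side; see also \cite{HKS}. We only need their result for convex sets.

\begin{thm}\label{t:BM_disc}
For non-empty convex bounded sets $K,L\subset\R^n$ and $\lambda\in(0,1)$,
\[
\G_n\bigl((1-\lambda)K+\lambda L+C_n\bigr)^{1/n}\geq(1-\lambda)\G_n(K)^{1/n}+\lambda\G_n(L)^{1/n}.
\]
\end{thm}

Alonso-Guti\'errez, Lucas and Yepes Nicol\'as \cite{ALY} did the same for Theorem~\ref{t:RS_vol}.
This note gives short proofs of their four main results, which we number as they do. The first
two concern sums.

\begin{theorem}\label{t:K-K}
Every non-empty convex bounded set $K\subset\R^n$ satisfies
\[
\G_n(K-K)\leq\binom{2n}{n}\G_n\left(K+\left(-\tfrac34,\tfrac34\right)^n\right).
\]
\end{theorem}

\begin{theorem}\label{t:K_L}
For non-empty convex bounded sets $K,L\subset\R^n$,
\[
\G_n(K+L)\,\G_n\bigl(K\cap(-L)\bigr)\leq\binom{2n}{n}\,c_{K,L}\,\G_n(K+C_n)\,\G_n(L+C_n),
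\]
where $c_{K,L}=\vol(K+L+Q_n)/\vol(K+L+C_n)\in(0,1)$. In particular, if $0\in K$ then
$\G_n(K-K)\leq\binom{2n}{n}c_{K,-K}\,\G_n(K+C_n)^2/\G_n(K)$.
\end{theorem}

In the third, $H$ and $H^\perp$ are identified with $\R^k$ and $\R^{n-k}$ through their
coordinates.

\begin{theorem}\label{t:sect_proj}
Let $H=\lin\{\e_1,\dots,\e_k\}$ with $0<k<n$. Every non-empty convex bounded set $K\subset\R^n$
satisfies
\[
\G_{n-k}(P_{H^\perp}K)\,\G_k(K\cap H)\leq\binom{n}{k}\G_n(K+C_n).
\]
\end{theorem}

The fourth is modelled on a reverse H\"older inequality of Berwald \cite{Ber}. Binomial
coefficients with real entries are defined through the Gamma function.

\begin{thm}\label{t:Berwald_vol}
If $f$ is a non-negative concave function on an $n$-dimensional convex body $K\subset\R^n$, then
$\bigl(\binom{n+r}{n}\vol(K)^{-1}\int_Kf^r\bigr)^{1/r}$ is a non-increasing function of $r>0$.
\end{thm}

In the discrete version the function is enlarged along with its domain. For
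$f:K\longrightarrow\R_{\geq0}$ and $z\in K+C_n$, put
\[
f^\diamond(z)=\sup\bigl\{f(x):\,x\in K\cap(z+C_n)\bigr\}.
\]

\begin{theorem}\label{t:Berwald}
Let $K\subset\R^n$ be a convex bounded set with $\G_n(K)\geq1$, let
$f:K\longrightarrow\R_{\geq0}$ be concave, and let $0<p<q$. Then
\begin{equation}\label{e:Berwald}
\left(\frac{\binom{n+q}{n}}{\G_n(K)}\sum_{x\in K\cap\Z^n}f(x)^q\right)^{1/q}
\leq\left(\frac{\binom{n+p}{n}}{\G_n(K)}\sum_{z\in(K+C_n)\cap\Z^n}f^\diamond(z)^p\right)^{1/p}.
\end{equation}
\end{theorem}

In \cite{ALY} it is also assumed that $f$ attains its maximum at the origin, and in that form the
theorem was applied to Zhang's projection inequality in \cite{ALM}. Alonso-Guti\'errez and
S\'anchez-Loscertales \cite{AS} recently removed this assumption.

\smallskip

Each of the four theorems implies its continuous model by rescaling \cite{ALY}. The shortest
earlier proofs we know of quote that model: Theorems~\ref{t:K-K}--\ref{t:sect_proj} are reduced
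to Theorem~\ref{t:RS_vol} in \cite[Section~3]{ALY}, and Theorem~\ref{t:Berwald} is reduced to
Theorem~\ref{t:Berwald_vol} in \cite{AS}. Much longer arguments, based on
Theorem~\ref{t:BM_disc}, are used in \cite{ALY} for Theorem~\ref{t:Berwald} and for two
refinements with lower order terms (Theorems~2.1 and~3.1 there).

The only geometric result quoted in our proofs is \eqref{e:BM}, and
Theorems~\ref{t:K-K}--\ref{t:sect_proj} do not need even that. They follow from one estimate for
fibres, Lemma~\ref{l:fibres}. With \eqref{e:BM}, the same lemma gives both refinements, the second
in a stronger form. For Theorem~\ref{t:Berwald} we count lattice points in the superlevel sets of
$f$ and $f^\diamond$, and compare both counts with those predicted by a cone. The new step is the
choice of the level at which the comparison switches from one count to the other. It replaces
the two auxiliary lemmas of \cite[Section~4]{ALY}, and no continuous Berwald inequality has to be
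proved along the way.

Several ingredients are borrowed. Lemma~\ref{l:round} is folklore, and the way we thicken the sets
in Theorems~\ref{t:K-K}--\ref{t:sect_proj} is that of \cite{ALY}. When the set $E$ in
Lemma~\ref{l:fibres} is a point, the lemma is the projection-section inequality, and its proof is
the dilation argument that goes back to \cite{RS1,RS2,Ch}. Dilating towards a whole cube is
suggested by the proofs of the refinements in \cite{ALY}. Comparison with a cone through a single
change of sign is the classical route to Theorem~\ref{t:Berwald_vol} (see \cite{Ber,MP} and the
appendix of \cite{AAGJV}), and it is also the strategy of \cite{ALY}. The saving is therefore
uneven. It is largest for Theorem~\ref{t:Berwald} and the refinements. For
Theorems~\ref{t:K-K}--\ref{t:sect_proj} it is modest: the known reduction is already brief if
Theorem~\ref{t:RS_vol} is granted, and what we gain is a complete proof of about the same length.

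\smallskip

Section~\ref{s:proj} contains the two lemmas and the proof of Theorem~\ref{t:sect_proj}.
Theorems~\ref{t:K-K} and~\ref{t:K_L} are proved in Section~\ref{s:RS}, and
Theorem~\ref{t:Berwald} in Section~\ref{s:Berwald}.

\section{Projection-section inequalities for lattice points}\label{s:proj}

All the binomial coefficients in the paper come from the Beta integral
\begin{equation}\label{e:beta}
\int_0^1rt^{r-1}(1-t)^j\,\dlat t=\binom{j+r}{j}^{-1},\qquad r>0,\ j\geq0.
\end{equation}
We pass between counts and volumes as follows.

\begin{lemma}\label{l:round}
Every convex bounded set $A\subset\R^n$ satisfies
\[
\G_n(A)\leq\vol(A+Q_n)\qquad\text{and}\qquad\vol(A)\leq\G_n(A+Q_n).
\]
Hence also $\vol(A+Q_n)\leq\G_n(A+C_n)$.
\end{lemma}

\begin{proof}
The unit cubes $z+Q_n$, $z\in\Z^n$, are disjoint and cover $\R^n$ up to a null set. Those centred
in $A$ lie in $A+Q_n$, and those meeting $A$ are centred in $A+Q_n$.
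\end{proof}

For a convex bounded set $M\subset\R^k\times\R^l$, with $k,l\geq1$, we denote its fibres and its
projection by
\[
M_x=\bigl\{y\in\R^k:\,(y,x)\in M\bigr\}\quad(x\in\R^l),\qquad
P=\bigl\{x\in\R^l:\,M_x\neq\emptyset\bigr\}.
\]

\begin{lemma}\label{l:fibres}
Let $s>0$, and let $E\subset\R^l$ be a non-empty convex set such that $\vol_k(M_z)\geq s$ for all
$z\in E$. Then
\begin{equation}\label{e:fibres}
\vol(M)\geq s\int_0^1kt^{k-1}\vol_l\bigl((1-t)P+tE\bigr)\,\dlat t
\geq\binom{k+l}{k}^{-1}s\,\vol_l(P).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in P$, $z\in E$ and $t\in(0,1)$. The fibre over $(1-t)x+tz$ contains $(1-t)M_x+tM_z$, and
so a translate of $tM_z$. Thus all fibres over $(1-t)P+tE$ have volume at least $st^k$. By
Fubini's theorem,
\[
\vol(M)\geq\int_0^s\vol_l\bigl(\{x:\,\vol_k(M_x)\geq r\}\bigr)\,\dlat r,
\]
and the substitution $r=st^k$ gives the first inequality. The second follows from \eqref{e:beta},
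because $(1-t)P+tE$ contains a translate of $(1-t)P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sect_proj}]
We may assume that $s=\G_k(K\cap H)$ is positive. Take $l=n-k$, $M=K+Q_n$ and $E=Q_l$. Then
$P=P_{H^\perp}K+Q_l$. Every fibre over $E$ contains $(K\cap H)+Q_k$, so it has volume at least $s$
by Lemma~\ref{l:round}. The two lemmas now give
\[
s\,\G_l(P_{H^\perp}K)\leq s\,\vol_l(P)\leq\binom nk\vol(M)\leq\binom nk\G_n(K+C_n).\qedhere
\]
\end{proof}

The refinements are not needed for the main theorems. To obtain them, suppose that $E=Q_l$ in
Lemma~\ref{l:fibres} and that $\vol_l(P)\geq V\geq0$. Applying \eqref{e:BM} inside the integral in
\eqref{e:fibres}, and then the binomial theorem and \eqref{e:beta}, we get
\begin{equation}\label{e:refined}
\begin{split}
\vol(M)&\geq s\int_0^1kt^{k-1}\bigl((1-t)V^{1/l}+t\bigr)^l\,\dlat t\\
&=s\sum_{i=0}^l\frac{k}{k+l-i}\binom li\binom{k+l}{i}^{-1}V^{i/l}.
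\end{split}
\end{equation}
This yields \cite[Theorem~2.1]{ALY}, which the reduction to Theorem~\ref{t:RS_vol} does not reach
(see \cite[Remark~3.2]{ALY}).

\begin{theorem}\label{t:sect_proj_refined}
With $K$ and $H$ as in Theorem~\ref{t:sect_proj},
\[
\G_k(K\cap H)\sum_{i=0}^{n-k}\frac{k}{n-i}\binom{n-k}{i}\binom ni^{-1}
\G_{n-k}(P_{H^\perp}K)^{i/(n-k)}\leq\G_n(K+C_n).
\]
\end{theorem}

\begin{proof}
In the preceding proof, use \eqref{e:refined} with $V=\G_l(P_{H^\perp}K)$ instead of
\eqref{e:fibres}.
\end{proof}

\section{Rogers-Shephard type inequalities for lattice points}\label{s:RS}

Given non-empty convex bounded sets $A,B\subset\R^n$, we let $M$ be the image of $A\times B$ under
the volume-preserving shear $(a,b)\mapsto(a,a+b)$, as in \cite{RS2}. Then $k=l=n$ and
\[
\vol(M)=\vol(A)\vol(B),\qquad P=A+B,\qquad M_x=A\cap(x-B).
\]

\begin{proof}[Proof of Theorem~\ref{t:K-K}]
Take $A=K+\frac12Q_n$ and $B=-A$, so that $P=K-K+Q_n$ and $M_0=A$. Apply Lemma~\ref{l:fibres} with
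$E=\{0\}$ and $s=\vol(A)>0$, and cancel $s$. Together with Lemma~\ref{l:round}, this gives
\[
\G_n(K-K)\leq\vol(P)\leq\binom{2n}{n}\vol(A)\leq\binom{2n}{n}\G_n(A+Q_n).
\]
Finally, $A+Q_n=K+(-\frac34,\frac34)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:K_L}]
The open set $K+L+C_n$ contains the compact closure of $K+L+Q_n$, so $0<c_{K,L}<1$. We may assume
that $s=\G_n\bigl(K\cap(-L)\bigr)$ is positive. Take $A=K+Q_n$ and $B=L+Q_n$, so that
$P=K+L+C_n$. The fibre $M_0$ contains $\bigl(K\cap(-L)\bigr)+Q_n$, and hence has volume at least
$s$. The two lemmas, with $E=\{0\}$, give
\[
s\,\vol(P)\leq\binom{2n}{n}\vol(A)\vol(B)\leq\binom{2n}{n}\G_n(K+C_n)\,\G_n(L+C_n).
\]
Now multiply by $c_{K,L}$ and use $\G_n(K+L)\leq\vol(K+L+Q_n)=c_{K,L}\vol(P)$. The last assertion
is the case $L=-K$.
\end{proof}

The second refinement involves the Minkowski difference $A\sim B=\{z:\,z+B\subset A\}$. In
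\cite[Theorem~3.1]{ALY} it appears with the smaller sets $(K+L)\sim C_n$ and $(-L)\sim C_n$ in
place of $K+L$ and $(-L)\sim Q_n$.

\begin{theorem}\label{t:K_L_refined}
Let $K,L\subset\R^n$ be non-empty convex bounded sets and let
$S=K\cap\bigl((-L)\sim Q_n\bigr)$. Then
\[
\G_n(S)\sum_{i=0}^n\frac{n}{2n-i}\binom ni\binom{2n}{i}^{-1}\G_n(K+L)^{i/n}
\leq\G_n(K+C_n)\,\G_n(L+C_n).
\]
\end{theorem}

\begin{proof}
Keep $A=K+Q_n$ and $B=L+Q_n$, and assume that $s=\G_n(S)$ is positive. For $x\in Q_n$ we have
$S\subset K\cap(x-L)$, whence $M_x\supset S+Q_n$ and $\vol(M_x)\geq s$. Apply \eqref{e:refined}
with $V=\G_n(K+L)$, and bound $\vol(M)$ as before.
\end{proof}

\section{The discrete Berwald inequality}\label{s:Berwald}

For completeness, we first derive Theorem~\ref{t:BM_disc} from \eqref{e:BM} and
Lemma~\ref{l:round}. Since $(1-\lambda)Q_n+\lambda Q_n=Q_n$,
\[
\begin{split}
\G_n\bigl((1-\lambda)K+\lambda L+C_n\bigr)^{1/n}
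&\geq\vol\bigl((1-\lambda)(K+Q_n)+\lambda(L+Q_n)\bigr)^{1/n}\\
&\geq(1-\lambda)\G_n(K)^{1/n}+\lambda\G_n(L)^{1/n}.
\end{split}
\]

\begin{proof}[Proof of Theorem~\ref{t:Berwald}]
Let $m$ be the right-hand side of \eqref{e:Berwald}. If $m=0$ then $f$ vanishes on $K\cap\Z^n$, so
we may assume that $0<m<\infty$. For $t\geq0$, put $K_t=\{x\in K:\,f(x)>t\}$ and
\[
a(t)=\G_n(K_t),\qquad b(t)=\G_n(K_t+C_n),\qquad w(t)=\G_n(K)\max\{1-t/m,\,0\}^n.
\]
Note that $a\leq b$, and that $K_t+C_n$ is exactly the set where $f^\diamond>t$. The sums on the
left and on the right of \eqref{e:Berwald} therefore equal $\int_0^\infty qt^{q-1}a(t)\,\dlat t$
and $\int_0^\infty pt^{p-1}b(t)\,\dlat t$, respectively. By \eqref{e:beta},
$\int_0^\infty rt^{r-1}w(t)\,\dlat t=\G_n(K)\,m^r\binom{n+r}{n}^{-1}$ for all $r>0$. Thus
\begin{equation}\label{e:goal}
\text{we know that}\ \int_0^\infty t^{p-1}(b-w)\,\dlat t=0,\quad
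\text{and we need}\ \int_0^\infty t^{q-1}(a-w)\,\dlat t\leq0.
\end{equation}

Suppose that $a(t)>w(t)$ for some $t>0$, and let $\lambda\in(0,1)$. Then $K_t$ is non-empty, and
$(1-\lambda)K+\lambda K_t\subset K_{\lambda t}$ because $f$ is concave and non-negative.
Theorem~\ref{t:BM_disc} and the convexity of $w^{1/n}$ on $[0,\infty)$ give
\[
b(\lambda t)^{1/n}\geq(1-\lambda)w(0)^{1/n}+\lambda w(t)^{1/n}\geq w(\lambda t)^{1/n}.
\]
So $b\geq w$ on $(0,t)$ whenever $a(t)>w(t)$.

Let $\tau=\sup\{t>0:\,a(t)>w(t)\}$, with $\tau=0$ if there is no such $t$. It is finite, since $a$
vanishes beyond $\max_{K\cap\Z^n}f$. We have $b\geq w$ on $(0,\tau)$ and $a\leq w$ on
$(\tau,\infty)$. On both intervals,
\begin{equation}\label{e:pointwise}
t^{q-p}\bigl(a(t)-w(t)\bigr)\leq\tau^{q-p}\bigl(b(t)-w(t)\bigr).
\end{equation}
Indeed, on the first we may replace $a$ by $b$ and then $t^{q-p}$ by $\tau^{q-p}$, and on the
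second we may make these replacements in the opposite order. Multiplying \eqref{e:pointwise} by
$t^{p-1}$ and integrating proves the inequality in \eqref{e:goal}.
\end{proof}

\begin{remark}
In \cite[Lemma~4.2]{ALY} the half-line is split at the first level where $b\leq w$. That argument
uses the right continuity of $b$ and the bound $m\geq\sup f$. The bound is proved with an auxiliary
cone function, and this is where the position of the maximum of $f$ enters. Splitting at the last
level where $a>w$ requires neither fact.
\end{remark}

\end{document}
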